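\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\bS}{\mathbf{S}}
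\newcommand{\Op}{\operatorname{Op}}\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lt}{(\!(t)\!)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Bases for the discrete series of Hermitian Lie groups\\[2pt]
respecting the branching $G\supset K$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 5mm

\begin{abstract}
We solve the missing label problem for the discrete series of a simple Lie group $G$ of Hermitian type with maximal compact subgroup $K$. The quantum shift of argument algebra attached to the centre of $K$ is shown to have simple spectrum on every $K$-multiplicity space of every discrete series representation, holomorphic or not. For linear $G$ the same holds for every irreducible unitary representation with the infinitesimal character of a finite-dimensional module. All these representations therefore have orthonormal bases, respecting the branching $G\supset K$, whose vectors are determined up to phases by the eigenvalues of commuting operators. In the proof a multiplicity space is deformed by adding auxiliary Verma modules, and a residue identity for opers shows that the deformed spectrum is smooth. The last section treats $Sp(2n,\mathbb R)\supset U(n)$, where the operators are the coefficients of one determinant of paraboson bilinears.
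\end{abstract}

\section{Introduction}

The explicit study of a unitary representation usually starts from a basis labelled by the eigenvalues of commuting operators. For the paraboson Fock spaces $L(p)$ such a basis comes from the chain $\mathfrak{osp}(1|2n)\supset\mathfrak{gl}(n)\supset\cdots\supset\mathfrak{gl}(1)$, see \cite{LSV}, and Bisbo and Van der Jeugt \cite{BV} constructed its vectors by means of raising operators. These results depend on the fact that $L(p)$ contains each simple $\mathfrak{gl}(n)$-module at most once. Most unitary modules of $\mathfrak{osp}(1|2n)$, or of its even part $\mathfrak{sp}(2n,\mathbb R)$, do not have this property, and further labels are needed. For a real Lie group $G$ with complexified Lie algebra $\fg$ and maximal compact subgroup $K$, the \emph{missing label problem} asks for commuting self-adjoint elements of $U(\fg)^K$ that separate the copies of each $K$-type.

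When $K$ is the centralizer of an element $\mu$ there is a natural candidate, the quantum shift of argument algebra $\cA_\mu\subset U(\fg)^K$ of \cite{R1,FFT}. The difficulty is to prove that it separates states. For finite-dimensional modules this is known. Feigin, Frenkel and Rybnikov \cite{FFR} treated regular $\mu$. Multiplicity spaces of tensor products were treated in \cite{MTV,R3}, and those of Levi subalgebras in \cite{HKRW}. Recently Cao, Cheong and Lam \cite{CCL} proved cyclicity of Gaudin algebras for tensor products of unitarizable highest weight modules of general linear Lie (super)algebras. All these theorems concern highest weight modules, whereas a discrete series representation has in general neither a highest nor a lowest weight.

The goal of this paper is to prove that $\cA_\mu$ solves the missing label problem for all discrete series representations of all simple groups of Hermitian type. Up to coverings these are
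\[
Sp(2n,\mathbb R),\quad SU(p,q),\quad SO^*(2n),\quad SO_0(2,n),\quad E_{6(-14)},\quad E_{7(-25)}.
\]
The result, Theorem~\ref{main}, also covers the unitary representations with the infinitesimal character of a finite-dimensional module. It needs no genericity assumption on the representation or on the $K$-type. We do not treat groups that are not of Hermitian type, and we do not obtain closed formulas for the matrix elements of the generators.

The proof places a multiplicity space in a flat family whose total spectrum is smooth, and then applies the Auslander--Buchsbaum formula. A smooth total spectrum is also central in the work of Mukhin, Tarasov and Varchenko \cite{MTV}. Using auxiliary points together with the Auslander--Buchsbaum formula is analogous to Diamond's proof of multiplicity one for modular forms \cite{Di}. The description of eigenvalues by opers and polynomials comes from \cite{Fr,MV,FFT}, and our local residue identity is a form of the known principle that opers without monodromy are isotropic. The main new point is that smoothness can be reached at a singular $\mu$, on the part of the spectrum selected by the Zuckerman functor.

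Section~\ref{sec2} introduces the algebras and modules and states the main theorems. Section~\ref{sec3} contains the local results on opers. Section~\ref{sec4} gives the proof and describes the labels by real polynomials. In Section~\ref{sec5} we specialize to $\mathfrak{sp}(2n)\supset\mathfrak{gl}(n)$ and return to parabosons. A computation in Lie algebra cohomology is carried out in the appendix.

\section{The Lie algebra $\fg$, its subalgebra $\fk$ and the commuting operators}
\label{sec2}

In this section we fix the notation and collect the known properties of $\cA_\mu$ that will be used. We then state a cyclicity theorem and deduce the existence of the bases from it.

\subsection{Definitions and root systems}

Let $\fg$ be a complex simple Lie algebra with Cartan subalgebra $\fh$, root system $\Delta$, Weyl group $W$ and invariant form $(\cdot,\cdot)$. Fix $\mu$ in the real span of $\Delta$, and let $\fk\supset\fh$ be the Levi subalgebra whose roots are those orthogonal to $\mu$. Let $\fq=\fl\oplus\fu$ be \emph{any} parabolic subalgebra with $\fh\subset\fl$, and put
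\[
\fm=\fl\cap\fk,\qquad S=\dim(\fu\cap\fk).
\]
Choose a Borel subalgebra $\fb$ with $\fh\subset\fb\subset\fq$ such that $\mu$ is dominant for $\fl$. Its simple roots are $\alpha_i$, for $i\in I$, the half sum of its roots is $\rho$, and $w\cdot\nu=w(\nu+\rho)-\rho$. The symbols $\Delta_\fk^+$, $\fn_\fk^\pm$, $\rho_\fk$, $W_\fk$ have the usual meaning, likewise for $\fl$ and $\fm$, and $d=|\Delta_\fk^+|$.

The simple roots of $\fm$ and $\fl$ form subsets $I_\fm\subset I_\fl\subset I$. The subalgebra $\fk$ need not be standard. Let $\sigma\in W$ be the shortest element for which $\mu^+=\sigma\mu$ is dominant, and let $I_\fk=\{i:(\mu^+,\alpha_i)=0\}$. Then $\sigma\Delta_\fk^+$ is the set of positive roots generated by $I_\fk$.

We write $M(\nu)$ and $M_\fq(\nu)$ for Verma and generalized Verma modules, $X[\nu]$ for a weight space, and $V_\tau$ for the simple finite-dimensional $\fk$-module of highest weight $\tau$.

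\subsection{Opers and the algebra $\cA_\mu$}

Let $\check\fg$ be the Langlands dual Lie algebra. Its Cartan subalgebra is $\fh^*$, its roots are the coroots $\alpha^\vee$, and its Chevalley generators satisfy $[e_i,f_i]=\alpha_i$. We extend $(\cdot,\cdot)$ from $\fh^*$ to an invariant form on $\check\fg$. A subset $J\subset I$ defines a root system $\Delta_J$, with $\rho_J$ and $W_J$, and a Levi subalgebra $\check\fg_J\supset\check\fb_J\supset\check\fn_J$. Put $f_J=\sum_{i\in J}f_i$ and $\check N_J=\exp\check\fn_J$. Fix a graded complement $\fs_J$ to $[f_J,\check\fn_J]$ in $\check\fb_J$, defined over $\mathbb R$ and containing the centre of $\check\fg_J$. The index $J$ is omitted when $J=I$.

Let $\partial=d/dz$. A \emph{$J$-oper} over a differential ring is a class of connections $\partial+f_J+b$, with $b$ taking values in $\check\fb_J$, modulo gauge transformations in $\check N_J$. The gauge action is free, and each class has a unique \emph{canonical form} with $b$ in $\fs_J$. This form and the gauge transformation leading to it are differential polynomials in $b$, see \cite{BD}. A $J$-oper consists of a \emph{central part}, which is a function with values in the centre of $\check\fg_J$, and a \emph{derived part}.

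For $u$ with values in $\fh^*$ we denote the class of $\partial+f_J+u$ by $\Op_J(u)$. Its canonical form is $\pi_J(u)$ plus terms containing derivatives of $u$, where $\pi_J:\fh^*\to\fs_J\cong\fh^*/W_J$ is the quotient map.

For $J'\subset J$, a $J'$-oper $\partial+f_{J'}+b$ \emph{induces} the $J$-oper $\partial+f_J+b$. The \emph{adjoint module} of a $J$-oper is the space of $\check\fg_J$-valued functions with the operator $\partial+\ad(f_J+b)$. The adjoint module of a $J'$-oper is a subquotient of that of the induced oper.

Let $z_0=0,z_1,\dots,z_N$ be distinct real numbers and let $\chi\in\fh^*$, extended by zero on the root spaces. The generators of the Feigin--Frenkel centre form a $\fg$-invariant element $\bS\in\fs\otimes U(t^{-1}\fg[t^{-1}])$. Writing $x[-m]=xt^{-m}$, let $\bS(z)$ be its image under
\begin{equation}\label{eval}
x[-m]\mapsto\sum_{j=0}^N\frac{x^{(j)}}{(z_j-z)^m}-\delta_{m1}\chi(x)\in U(\fg)^{\otimes(N+1)} .
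\end{equation}
The coefficients of the rational function $\bS(z)$ generate an algebra $\cA_\chi(\underline z)$. For $N=0$ it is denoted by $\cA_\chi$, and it contains the centre of $U(\fg)$. The element $\bS$ can be chosen so that the following statements hold.

\begin{itemize}
\item[(G1)] The algebra $\cA_\chi(\underline z)$ is commutative and commutes with the diagonal action of the stabilizer of $\chi$. A joint eigenvalue is thus a rational function $\varphi(z)$ with values in $\fs$, which we regard as an oper in canonical form. Its poles are among the $z_j$, and $\varphi(\infty)=\pi(-\chi)$.
\item[(G2)] On a tensor product of highest weight vectors of weights $\lambda_j$, the eigenvalue is $\Op\big(-\chi-\sum_j\lambda_j/(z-z_j)\big)$.
\item[(G3)] On a tensor product of simple finite-dimensional modules of highest weights $\lambda_j$, every eigenvalue has trivial monodromy and has at $z_j$ a regular singularity with residue $\pi(-\lambda_j-\rho)$. For real $\chi$ the action is diagonalizable, and for real regular $\chi$ the spectrum is simple.
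\item[(G4)] For real $\chi$, the coefficients of $\bS(z)$ in a real basis of $\fs$ are fixed by the Hermitian anti-involution of the compact form of $\fg$.
\end{itemize}
For (G1)--(G3) see \cite[Sections 5 and 6]{FFT} and \cite[Lemma 2 and Corollary 5]{FFR}. For (G4), note that the Feigin--Frenkel centre is the centralizer of its quadratic element \cite{R2}, so it is stable under the anti-involution, and that (G2) determines $\bS$ within it.

The multiplicity of an eigenvalue will always mean the dimension of its generalized eigenspace. We also need Halphen's theorem for systems \cite[Theorem 2.4]{GUW}.
\begin{itemize}
\item[(H)] Let $Q(z)$ be a rational matrix that is bounded at infinity. If all solutions of $y'=Qy$ are meromorphic on $\C$, then over $\C(z)$ the system is a direct sum of equations $y'=cy$ with $c\in\C$.
\end{itemize}

\subsection{Multiplicity spaces and bases}

Let $\lambda\in\fh^*$ be dominant integral for $\fl$, and assume that
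\begin{equation}\label{good}
\langle\lambda+\rho,\alpha^\vee\rangle\notin\{1,2,3,\dots\}\quad\text{for all roots $\alpha$ of $\fu$}.
\end{equation}
Let $\Gamma^S$ be the $S$-th derived Zuckerman functor from $(\fg,\fm)$-modules to $(\fg,\fk)$-modules. The multiplicity space of $V_\tau$ in $\Gamma^SM_\fq(\lambda)$ is
\[
H_\tau(\lambda)=H^S\big(\fk,\fm;M_\fq(\lambda)\otimes V_\tau^*\big).
\]
The action of $U(\fg)^\fk$ on this space is the one induced by its action on $M_\fq(\lambda)$, see \cite[Chapter 6]{Wa} and \cite[Section 4]{Ma}.

\begin{theo}\label{cyclic}
If \eqref{good} holds, then $H_\tau(\lambda)$ is a cyclic $\cA_\mu$-module for every $\tau$.
\end{theo}

The proof is given in Section~\ref{sec4}. Now let $G$ be a connected simple Lie group of Hermitian type with finite centre. Take for $\fh$ the complexified Lie algebra of a maximal torus of $K$, and for $\mu$ a non-zero real weight orthogonal to the compact roots. Then $\fk$ is the complexified Lie algebra of $K$.

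\begin{theo}\label{main}
Let $\Pi$ be an irreducible unitary representation of $G$ satisfying one of the following conditions:
\begin{itemize}
\item[(a)] $\Pi$ is a discrete series representation or a limit of discrete series;
\item[(b)] $G$ is linear and $\Pi$ has the infinitesimal character of a finite-dimensional module;
\item[(c)] the Harish-Chandra module of $\Pi$ is $\Gamma^SM_\fq(\lambda)$, with $\lambda$ satisfying \eqref{good}.
\end{itemize}
Then on every space $\Hom_K(V_\tau,\Pi)$ the algebra $\cA_\mu$ is diagonalizable, with one-dimensional and mutually orthogonal eigenspaces.
\end{theo}

\begin{proof}
In case (a), by \cite[Chapter XI]{KV}, and in case (b), by Salamanca-Riba's theorem \cite{Sa}, $\Pi$ is cohomologically induced from a character in the weakly good range. This means that it is of the form (c), with $\langle\lambda+\rho,\alpha^\vee\rangle\le0$ for the roots of $\fu$.

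The anti-involutions of $G$ and of the compact form differ by the Cartan involution. The latter is conjugation by an element of the maximal torus, so it fixes $\cA_\mu$ pointwise. By (G4), $\cA_\mu$ is generated by operators that are self-adjoint on $\Hom_K(V_\tau,\Pi)$. The action is therefore diagonalizable with orthogonal eigenspaces. These are one-dimensional by Theorem~\ref{cyclic}.
\end{proof}

Inside $V_\tau$ one can use a Gel'fand--Zetlin basis or, for any $K$, the eigenbasis given by (G3) for the simple factors of $\fk$. One obtains an orthonormal basis of $\Pi$, respecting $G\supset K$, whose vectors are determined up to phases by their eigenvalues.

\section{Local properties of opers}
\label{sec3}

In this section we work in the formal neighbourhood of a point $z_*$. We first reduce opers to Levi subalgebras, and then prove a residue identity for their first order deformations. Throughout, $\eps^2=0$.

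\subsection{Exponents and reduction to a Levi subalgebra}

Put $t=\theta=z-z_*$ if $z_*\in\C$, and put $t=1/z$, $\theta=z$ if $z_*=\infty$. Let $D=\theta\partial=\pm t\partial_t$. Conjugation by $\theta^{\rho_J}$, followed by multiplication by $\theta$, rewrites $J$-opers in the form $D+f_J+b$. For example, $\partial+f_J+u$ becomes $D+f_J-\rho_J+\theta u$.

Let $R$ be a commutative $\C$-algebra. A $J$-oper over $R\Lt$ has \emph{exponent} $\nu\in\fh^*\otimes R$ if it has a representative in
\begin{equation}\label{exponent}
D+f_J-\nu+t\,\check\fb_J\otimes R[[t]].
\end{equation}
Equivalently, its canonical form with respect to $D$ is a power series with constant term $\pi_J(-\nu)$. This is a closed condition. For $R=\C$ the exponents of an oper, if it has any, form one $W_J$-orbit. If $\theta u=-\nu+O(t)$, then $\Op_J(u)$ has exponent $\nu+\rho_J$. An oper without a pole at $z_*\in\C$ has exponent $\rho_J$, and the opers in (G3) have exponent $\lambda_j+\rho$ at $z_j$.

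At $z_*=\infty$, a $J$-oper has \emph{leading term} $\chi\in\fh^*$ if it has a representative in $\partial+f_J-\chi+t\,\check\fb_J\otimes R[[t]]$. Equivalently, its canonical form is $\pi_J(-\chi)+O(t)$.

\begin{lemm}\label{reduce}
Let $J'\subset J$, and let $\alpha$ run through $\Delta_J^+\setminus\Delta_{J'}$.
\begin{itemize}
\item[(a)] Let $z_*\in\C$, and suppose that all $m-\langle\nu+\rho_J,\alpha^\vee\rangle$ with $m\ge1$ are invertible in $R$. Then a $J$-oper with exponent $\nu+\rho_J$ is induced from a unique $J'$-oper with exponent $\nu+\rho_{J'}$. The latter is given by universal formulas, in which only these elements are inverted. If invertibility holds only for $m\le m_0$, then any such $J'$-oper is given by the same formulas modulo $t^{m_0+1}$.
\item[(b)] Let $z_*=\infty$, and suppose that all $\langle\chi,\alpha^\vee\rangle$ are non-zero. Then a $J$-oper with leading term $\chi$ is induced from a unique $J'$-oper with leading term $\chi$, which depends polynomially on it.
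\item[(c)] In case (b), with $R=\C$, two deformations of this $J'$-oper over $\C[\eps]\Lt$ that induce the same $J$-oper are equal.
\end{itemize}
\end{lemm}

\begin{proof}
Write $\check\fn_J=\check\fn_{J'}\oplus\check\fu$, where $\check\fu$ is spanned by root vectors. In case (a), the gauge transformation $\exp(t^m\eta)$ with $\eta\in\check\fu$ changes the coefficient of $t^m$ by $-(m+\ad(f_J-\nu-\rho_J))\eta$. In case (b) it changes it by $-[f_J-\chi,\eta]$. Lower coefficients are unchanged. Followed by the projection to $\check\fu$, both maps are triangular with invertible diagonal entries. Hence a unique element of $\exp(t\,\check\fu\otimes R[[t]])$ removes the $\check\fu$-component, and it is found order by order.

Two representatives of a $J$-oper with the same constant term differ by an element $g\in\exp(t\,\check\fn_J\otimes R[[t]])$, as one sees by bringing both to canonical form. Write $g=g_1g_2$, with $g_1$ in $\check N_{J'}$ and $g_2$ in $\exp\check\fu$. If $g$ removes the $\check\fu$-component, then so does $g_2$. This gives uniqueness, also modulo $t^{m_0+1}$.

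For (c), let $\nabla$ be the induced connection. The two deformations differ by an element $\nabla\eta\in\check\fb_{J'}\Lt$ with $\eta\in\check\fn_J\Lt$. On the quotient of $\check\fg_J$ by the parabolic subalgebra $\check\fg_{J'}+\check\fb_J^-$, the operator $\ad(f_J-\chi)$ is invertible. The remaining terms of $\nabla$ raise the order in $t$. So $\nabla$ is injective on Laurent series with values in this quotient, and $\eta\in\check\fn_{J'}\Lt$.
\end{proof}

For $J=I_\fl,I_\fm,I_\fk$ we speak of $\fl$-, $\fm$- and $\fk$-opers, and we write $\Op_\fl$, $\Op_\fm$, $\Op_\fk$. By (b), an oper $\varphi$ with $\varphi(\infty)=\pi(-\mu)$ is induced at infinity from a unique $\fk$-oper $\cK(\varphi)$ with leading term $\mu^+$. By an exponent of $\cK(\varphi)$ we mean an exponent of the oper obtained by removing the central constant $-\mu^+$.

\subsection{A residue identity}

Let $\nu\in\fh^*$ be such that $\langle\nu,\alpha^\vee\rangle$ is a non-zero integer for every $\alpha\in\Delta_J$. Ignoring central parts, we call a $J$-oper \emph{split of type $\nu$} if it has a representative \eqref{exponent} that can be transformed into $D+f_J-\nu$ by an element of $\exp(t\,\check\fg_J\otimes R[[t]])$.

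\begin{lemm}\label{closed}
Consider $J$-opers whose derived part has exponent $\nu$. Over $\C$, such an oper is split if and only if its adjoint module is trivial over $\C\Lt$. Being split is a closed condition on finitely many coefficients. If it holds at all points of a reduced variety, then it holds over $\C[\eps]$ for every tangent vector.
\end{lemm}

\begin{proof}
The operator $\ad(f_J-\nu)$ is semisimple with integer eigenvalues, say of modulus at most $m_0$. All non-resonant terms of \eqref{exponent}, in particular those of order greater than $m_0$, can be removed recursively. The resulting normal form has logarithmic solutions unless its resonant terms vanish. This proves the first claim.

Furthermore, an oper is split exactly when its $m_0$-jet lies in the orbit of $D+f_J-\nu$ under the unipotent group of $m_0$-jets of gauge transformations. Orbits of a unipotent group in an affine space are closed, and orbit maps are smooth.
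\end{proof}

For $a,\tilde a\in\fh^*\Lt$ such that $a\,dz$ and $\tilde a\,dz$ have no residue, put
\[
\omega(a,\tilde a)=\Res\Big(\int a\,dz,\ \tilde a\Big)dz.
\]

\begin{lemm}\label{residue}
Let $u,a,\tilde a\in\fh^*\Lt$, and suppose that $\Op_J(u+\eps a)$ and $\Op_J(u+\eps\tilde a)$ are split of type $\nu$. Then the orthogonal projections $a_J,\tilde a_J$ to the span of $\Delta_J$ have no residue, and $\omega(a_J,\tilde a_J)=0$.
\end{lemm}

\begin{proof}
We pass to the derived algebra of $\check\fg_J$ and drop the index $J$. The operator $\nabla=D+\ad(f-\rho+\theta u)$ is skew-symmetric for the pairing $\{\xi,\eta\}=\Res(\xi,\eta)\,dz/\theta$. Let $\nabla_0=g\nabla g^{-1}$ be the canonical form, where $g\in\check N(\C\Lt)$.

Since the deformation is split, the variation of the canonical form is $\nabla_0\xi_0$ for some $\xi_0\in t\,\check\fg[[t]]$. Hence $\theta a=\nabla\xi$, where
\[
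\xi=\xi_1+\eta,\qquad \xi_1=\Ad(g^{-1})\xi_0,\qquad \eta\in\check\fn\Lt.
\]
Both $\nabla\xi$ and $\nabla\xi_1$ take values in $\check\fb$, which is orthogonal to $\check\fn$. With the same notation for $\tilde a$ we get
\[
\{\xi,\nabla\tilde\xi\}=\{\xi_1,\nabla\tilde\xi\}
=\{\xi_1,\nabla\tilde\xi_1\}-\{\nabla\xi_1,\tilde\eta\}
=\{\xi_0,\nabla_0\tilde\xi_0\}=0 .
\]
The adjoint module is trivial, so its submodule $\check\fb^-\Lt$ is a direct summand. Adding a flat section to $\xi$ does not change $\{\xi,\nabla\tilde\xi\}$, so we may assume that $\xi\in\check\fb^-\Lt$. The $\fh^*$-component of $\xi$ is then a primitive of $a$. By symmetry $\tilde a$ also has a primitive, and $\omega(a,\tilde a)=\{\xi,\theta\tilde a\}=0$.
\end{proof}

To apply this at infinity we must move $\mu$ to $\mu^+$. This is done with a formal version of the Riccati transformations of \cite{MV}.

\begin{lemm}\label{riccati}
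Let $z_*=\infty$. To each $u\in-\mu+t\,\fh^*[[t]]$ one can attach a series $u^+=\sigma u+O(t^2)$ that depends polynomially on $u$. The derivative of $u\mapsto u^+$ extends to a linear map $a\mapsto a^+$ on $\fh^*\Lt$ with the following properties.
\begin{itemize}
\item[(a)] $\Op(u+\eps a)=\Op(u^++\eps a^+)$. In particular $\cK(\Op(u))=\Op_\fk(u^+)$.
\item[(b)] If $a=\nu t^m+O(t^{m+1})$, then $a^+=\sigma(\nu)t^m+O(t^{m+1})$.
\item[(c)] If $a,\tilde a$ have no residue, then neither have $a^+,\tilde a^+$, and $\omega(a^+,\tilde a^+)=\omega(a,\tilde a)$.
\end{itemize}
\end{lemm}

\begin{proof}
Each letter of a reduced word for $\sigma$ moves the constant term. So it is enough to treat one reflection $s_i$ with $\langle\mu,\alpha_i^\vee\rangle\ne0$. There is a unique unit $c\in\C[[t]]$ with $\langle u,\alpha_i^\vee\rangle=-c-c'/c$. The gauge transformation $\exp(ce_i)$ replaces $u$ by
\[
u^+=u+c\,\alpha_i=s_iu-(c'/c)\alpha_i.
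\]
For the deformation, replace $c$ by $c(1+\eps g)$, where $g\in\C\Lt$ is the unique solution of $\langle a,\alpha_i^\vee\rangle=-cg-g'$. Then $a^+=s_ia-g'\alpha_i$. This gives (a), (b) and the claim on residues.

Only the $\alpha_i$-component changes, and $\langle a^+,\alpha_i^\vee\rangle=cg-g'$. Let $h=\int cg\,dz$. The difference $\omega(a^+,\tilde a^+)-\omega(a,\tilde a)$ is a multiple of $\Res(h\tilde g'+cg\tilde g)\,dz=\Res(h\tilde g)'dz=0$.
\end{proof}

\section{Cyclicity of the multiplicity spaces}
\label{sec4}

In this section we prove Theorem~\ref{cyclic}. We first deform the multiplicity space. We then describe its eigenvalues by polynomials and determine their behaviour at infinity. These results are combined to show that the deformed spectrum is smooth.

We use two facts from commutative algebra. Let $\cP$ be a smooth irreducible affine variety, let $\cW$ be a finite free $\C[\cP]$-module, and let $\Sigma$ be the spectrum of a commutative $\C[\cP]$-subalgebra of $\operatorname{End}\cW$.
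\begin{itemize}
\item[(C1)] Every component of $\Sigma$ maps finitely onto $\cP$, so the points over a dense subset of $\cP$ are dense. Moreover $\Sigma$ has no embedded points.
\item[(C2)] The module $\cW$ is locally free over $\Sigma$ at every smooth point of $\Sigma$.
\end{itemize}
The first holds because the subalgebra is finite and torsion free over $\C[\cP]$. The second is the Auslander--Buchsbaum formula.

\subsection{A deformation of the multiplicity space}

Let $\cP$ be the affine space of all $p=(\chi;\lambda_0,\dots,\lambda_N)$ such that $\lambda_0-\lambda$ is orthogonal to the roots of $\fl$. The algebra $\cA_\chi(\underline z)$ acts on
\[
X_p=M_\fq(\lambda_0)\otimes M(\lambda_1)\otimes\cdots\otimes M(\lambda_N).
\]
Let $w_\fm$ and $w_\fk$ be the longest elements of $W_\fm$ and $W_\fk$, and put $\gamma=w_\fk\tau-2\rho_\fk$. For $N\ge2$, define $\cP'\subset\cP$ by
\[
\chi=\mu,\qquad\lambda_0=\lambda,\qquad\lambda_1=w_\fm\cdot0,\qquad\lambda_2+\dots+\lambda_N=0,
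\]
and let $p_0\in\cP'$ be the point with $\lambda_2=\dots=\lambda_N=0$. The following result is proved in the appendix.

\begin{prop}\label{family}
Assume \eqref{good}. On an affine neighbourhood of $p_0$ in $\cP'$, the spaces $\cE_p=H^d(\fk,\fh;X_p\otimes V_\tau^*)$ are the fibres of a finite free module $\cE$ with an action of $\cA_\mu(\underline z)$. Moreover:
\begin{itemize}
\item[(a)] there is a surjection $\cE_{p_0}\to H_\tau(\lambda)$ that intertwines $\bS(z)$ with the function $\bS(z)$ for $N=0$;
\item[(b)] the multiplicity of an eigenvalue in $\cE_p$ is at most its multiplicity in $(X_p/\fn_\fk^-X_p)[\gamma]$.
\end{itemize}
\end{prop}

\subsection{Polynomials attached to an eigenvalue}

Let $\beta=\sum_id_i\alpha_i$ with integers $d_i\ge0$. The weight spaces $\cW_p=X_p[\sum_j\lambda_j-\beta]$ are the fibres of a finite free $\C[\cP]$-module $\cW$. Let $\Sigma$ be the spectrum of the $\C[\cP]$-subalgebra of $\operatorname{End}\cW$ generated by the coefficients of $\bS(z)$. Its points are the pairs $x=(p,\varphi)$, where $\varphi$ is an eigenvalue on $\cW_p$.

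Let $Y$ be the product over $i\in I$ of the projective spaces of polynomials of degree at most $d_i$. For $p\in\cP$ and $y\in Y$ put
\begin{equation}\label{miura}
u=-\chi-\sum_{j=0}^N\frac{\lambda_j}{z-z_j}+\sum_{i\in I}\frac{y_i'}{y_i}\,\alpha_i .
\end{equation}

\begin{prop}\label{poly}
\begin{itemize}
\item[(a)] The scheme $\Sigma$ is reduced, and $\cW$ has generic rank one on each component. The oper $\varphi$ has exponent $\lambda_0+\rho$ at $0$.
\item[(b)] There is a closed subvariety $\tilde\Sigma\subset\Sigma\times Y$, mapping onto $\Sigma$, on which $\varphi=\Op(u)$.
\item[(c)] Assume \eqref{good}, and let $x\in\Sigma$ have $\lambda_0=\lambda$. Let $\cL$ be the $\fl$-oper at $0$ that Lemma~\ref{reduce}(a) attaches to $\varphi$ over the local ring of $x$. At every point of $\tilde\Sigma$ over $x$, and for every tangent vector at such a point, $\Op_\fl(u)$ equals $\cL$ and is split of type $\lambda+\rho_\fl$. In particular $y_i(0)\neq0$ for $i\notin I_\fl$.
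\end{itemize}
\end{prop}

\begin{proof}
For $m>\sum_id_i$, let $\cP_m\subset\cP$ be the dense set on which $\chi$ is real and regular, all $\lambda_j$ are dominant integral, and $\langle\lambda_j,\alpha_i^\vee\rangle\ge m$ whenever $j\ge1$ or $i\notin I_\fl$. For $p\in\cP_m$, the space $\cW_p$ is a weight space of the tensor product of the simple finite-dimensional modules of highest weights $\lambda_j$. Thus (a) follows from (G3) and (C1).

Let $(p,\varphi)$ lie over $\cP_m$. Lemma~\ref{reduce}(b), with $J'=\emptyset$, gives a formal series $u=-\chi+O(1/z)$ and a formal gauge transformation $g$ taking $\partial+f+u$ to $\varphi$. By (G3) and (H), the adjoint module of $\varphi$ is a direct sum of modules $\partial+c$ over $\C(z)$. Every submodule of its formal completion is therefore defined over $\C(z)$. This applies to $\Ad(g)\check\fb^-\Lt$, so $g$ and $u$ are rational. The rank one subquotients $\partial+\langle u,\alpha_i^\vee\rangle$ are again isomorphic to modules $\partial+c$, so $u$ has only simple poles.

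By comparing exponents we find that the residue of $u$ at $z_j$ has the form $-w\cdot\lambda_j$, and that at any other point it has the form $-w\cdot0$, with $w\in W$. Hence $u$ has the form \eqref{miura} with polynomials $y_i$.

The coefficient of $1/z$ in $\bS(z)$ belongs to $\fs\otimes\fh$, with $\fh$ embedded diagonally. By (G2) it acts on vectors of weight $\nu$ as $d\pi_{-\chi}(-\nu)$. The same coefficient of $\Op(u)$ is given by this formula with $\nu=\sum_j\lambda_j-\sum_i(\deg y_i)\alpha_i$. Since $d\pi_{-\chi}$ is invertible, $\deg y_i=d_i$.

The closures of the sets of triples $(p,\varphi,y)$ obtained in this way decrease with $m$, so they stabilize. Let $\tilde\Sigma$ be the stable value. It maps onto $\Sigma$ by (C1) and the completeness of $Y$. The identity $\varphi=\Op(u)$ is a closed condition after clearing denominators. This proves (b).

For (c), consider again a triple over $\cP_m$, and let $-w\cdot\lambda_0$ be the residue of $u$ at $0$. Since $\lambda_0-w\cdot\lambda_0\le\beta$, we have $w\in W_\fl$. So $\Op_\fl(u)$ has exponent $\lambda_0+\rho_\fl$. It is split, because its adjoint module is a subquotient of a trivial one. By Lemma~\ref{reduce}(a) it agrees modulo $t^{m+1}$ with the formulas defining $\cL$. Hence $\cL$ is split at $x$ and along the tangent vectors at $x$, by Lemma~\ref{closed}.

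Let $Q$ be a power of $\prod_j(z-z_j)\prod_iy_i$ that clears the denominators of the canonical form of $\Op_\fl(u)$. Each coefficient of $Q\cdot(\Op_\fl(u)-\cL)$ is regular near the points of $\tilde\Sigma$ over $x$. It vanishes at the above triples when $m$ is large, so it vanishes identically. Since $Q$ is invertible in $\C[\eps]\Lt$, we get $\Op_\fl(u)=\cL$ as claimed. The last statement follows by comparing the residues of the central parts.
\end{proof}

\subsection{The eigenvalues at infinity}

From now on we consider $\cA_\mu(\underline z)$. Part (b) of the next result is where $K$-finiteness is used.

\begin{prop}\label{infinity}
\begin{itemize}
\item[(a)] Let $X$ be a tensor product of highest weight modules, and let $\varphi$ be an eigenvalue on $(X/\fn_\fk^-X)[\nu]$. Then $\cK(\varphi)$ has exponent $\sigma(\nu+\rho_\fk)$.
\item[(b)] If $\varphi$ is an eigenvalue on $\cE_p$, then $\cK(\varphi)$ has exponent $\sigma(\tau+\rho_\fk)$ and is split of this type.
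\end{itemize}
\end{prop}

\begin{proof}
(a) We may assume that $X$ is a tensor product of Verma modules $M(\lambda_j)$. For fixed $\sum_j\lambda_j-\nu$, the spaces in question form a free module over the polynomials in the $\lambda_j$. By (C1) we may therefore assume that $\nu$ avoids a given countable set of hyperplanes. Proposition~\ref{poly}(b) for $\fq=\fb$ gives $\varphi=\Op(u)$, where
\[
u=-\mu-\nu'/z+O(z^{-2})
\]
and $\nu'-\nu$ is in the root lattice. By Lemma~\ref{riccati} it is enough to show that $\nu'=\nu$.

Choose a polynomial $F$ on $\fs$ with $F(\pi(-\mu+\zeta))=(\zeta,\zeta)+O(\zeta^3)$. This is possible because $(\zeta,\zeta)$ is invariant under the stabilizer of $\mu$ in $W$. The coefficient of $z^{-2}$ in $F(\Op(u))$ is $\kappa(\nu')$, where $\kappa(\zeta)$ is the sum of $(\zeta,\zeta)$ and a fixed linear form.

Let $C$ be the coefficient of $z^{-2}$ in $F(\bS(z))$. We claim that it lies in the centre of the diagonal $U(\fk)$. The element $F(\bS)$ is the symmetrization of a polynomial $\Phi$ in the $x[-1]$, plus monomials containing some $x[-m]$ with $m\ge2$. By \eqref{eval}, these monomials contribute to $C$ an element of the diagonal $\fg$. The polynomial $\Phi$ is the invariant extension of $F\circ\pi$ to $\fg^*$. Its differential vanishes at $-\mu$, hence along the orbit of $-\mu$. Its quadratic term at $-\mu$ is therefore a $\fk$-invariant form on $\fk^*$, and it restricts to $(\zeta,\zeta)$ on $\fh^*$. So $\Phi$ contributes the Casimir element of $\fk$. The claim follows, since $C$ commutes with $\fk$.

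Thus $C$ acts on $(X/\fn_\fk^-X)[\nu]$ by a scalar depending only on $\nu$. By (G2) this scalar is $\kappa(\nu)$. We obtain $\kappa(\nu')=\kappa(\nu)$, which forces $\nu'=\nu$ for $\nu$ outside a countable set of hyperplanes.

(b) The exponent is given by (a) and Proposition~\ref{family}(b), because $\gamma+\rho_\fk=w_\fk(\tau+\rho_\fk)$. Let $Z$ be the closed set of opers $\varphi$ as in (G1) for which $\cK(\varphi)$ is split of type $\sigma(\tau+\rho_\fk)$. Let $A\in\cA_\mu(\underline z)$ be the image of a polynomial vanishing on $Z$. We show that $A$ annihilates $\cE_p$.

Put $\fk'=[\fk,\fk]$, embedded diagonally in $\mathfrak G=\fg^{\oplus(N+1)}$. Let $V$ be a simple finite-dimensional $\mathfrak G$-module and $\varphi$ an eigenvalue on $\Hom_{\fk'}(V_\tau,V)$. By (a), the derived part of $\cK(\varphi)$ has the required exponent. By (G3) and (H), its adjoint module is a direct sum of modules $\partial+c$. All $c$ vanish because the singularity is regular. So $\varphi\in Z$. The action on $V$ is diagonalizable, and hence $A$ annihilates $\Hom_{\fk'}(V_\tau,V)$.

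The module $U(\mathfrak G)\otimes_{U(\fk')}V_\tau$ embeds in a product of finite-dimensional modules. Indeed, it consists of the distributions at the base point for a homogeneous vector bundle on an affine homogeneous space, and these are separated by the regular sections. It follows that $A$ annihilates $\Hom_\fk(V_\tau,X)$ for every $\mathfrak G$-module $X$.

Finally, on the category of $\mathfrak G$-modules that are semisimple under the diagonal $\fh$, the functors $H^i(\fk,\fh;X\otimes V_\tau^*)$ are the derived functors of $\Hom_\fk(V_\tau,X)$, since restriction to $\fk$ preserves injectives. The element $A$ defines an endomorphism of this universal $\delta$-functor that vanishes in degree zero. Hence it vanishes in all degrees.
\end{proof}

\subsection{Smoothness of the spectrum}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
Let $\varphi_0$ be an eigenvalue on $H_\tau(\lambda)$. It is enough to show that its generalized eigenspace is cyclic. By Proposition~\ref{family}, the element $\beta=\lambda+w_\fm\cdot0-\gamma$ has the form $\sum_id_i\alpha_i$ with integers $d_i\ge0$. We use this $\beta$ to define $\cW$ and $\Sigma$. Choose an integer $m_0\ge1$ that bounds all $\langle\tau+\rho_\fk,\alpha^\vee\rangle$ with $\alpha\in\Delta_\fk^+$, and take
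\[
N-1>m_0+\max_id_i.
\]
Let $\cX$ be the reduced spectrum of $\cE$. By Proposition~\ref{family} it is a subvariety of $\Sigma$ containing $x_0=(p_0,\varphi_0)$, whatever the points $z_j$ are. Its components have dimension $\dim\cP'$.

\medskip\noindent
\emph{Step 1. For suitable $z_1,\dots,z_N$, the map $\tilde\Sigma\to\Sigma$ is an isomorphism near $x_0$, and $y_i(z_j)\ne0$ there for all $i$ and all $j\ge1$.}

Consider any point of $\tilde\Sigma$ over $x_0$. By Proposition~\ref{poly}(c), the rational oper $\Op_\fl(u)$ is determined by $\varphi_0$ and $\lambda$. By Lemma~\ref{reduce}(b) for $I_\fm\subset I_\fl$, so is the rational oper $\cM=\Op_\fm(u)$. In particular $\cM$ does not depend on the $z_j$, and we choose $z_1$ outside its poles.

The residue of $u$ at $z_1$ is then $-w\cdot0$ for some $w\in W_\fm$. By \eqref{miura},
\[
w\cdot0=w_\fm\cdot0-\sum_i(\operatorname{ord}_{z_1}y_i)\,\alpha_i .
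\]
Since $w\cdot0\ge w_\fm\cdot0$, we get $w=w_\fm$ and $y_i(z_1)\neq0$. Lemma~\ref{reduce}(a) at $z_1$, for $\emptyset\subset I_\fm$, now shows that $u$ is determined by $\cM$ and $z_1$. So the fibre over $x_0$ is a single point $y$, which does not depend on $z_2,\dots,z_N$. We choose these outside the zeros of the $y_i$.

Along a tangent vector to the fibre, $\Op_\fl(u)$ is constant by Proposition~\ref{poly}(c). Then $\Op_\fm(u)$ is constant by Lemma~\ref{reduce}(c), and $u$ is constant by Lemma~\ref{reduce}(a) over $\C[\eps]$ at $z_1$. The fibre is therefore a reduced point. So the proper map $\tilde\Sigma\to\Sigma$ is a closed immersion near $x_0$. It is an isomorphism there, because it is surjective and $\Sigma$ is reduced.

In the remaining steps we work in this neighbourhood of $x_0$.

\medskip\noindent
\emph{Step 2. An identity for pairs of tangent vectors.}

Let $x\in\cX$. A tangent vector to $\Sigma$ at $x$ is determined by $(\delta p,\delta y)$. It changes $u$ by $a=\psi+r'$, where
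\[
\psi=-\delta\chi-\sum_j\frac{\delta\lambda_j}{z-z_j},\qquad r=\sum_i\frac{\delta y_i}{y_i}\,\alpha_i .
\]
Here $r$ is defined up to a constant. Marking a second tangent vector by a tilde, we put
\[
\Theta=\big((r,\tilde\psi)-(\tilde r,\psi)+(r,\tilde r')\big)\,dz .
\]
At a point of $\C$ other than the $z_j$, the residue of $\Theta$ is $\omega(a,\tilde a)$. No oper in $\Sigma$ has a pole there, so all of them are split of type $\rho$. The residue vanishes by Lemmas~\ref{closed} and~\ref{residue}.

At $z_0=0$ we decompose $\fh^*$ into the span of the roots of $\fl$ and its orthogonal complement. The first component of $\psi$ is regular, so the first component of $\Theta$ has no residue, by Proposition~\ref{poly}(c) and Lemma~\ref{residue}. The second component of $r$ is regular at $0$, and we denote its value by $r(z_0)$. The residue theorem now gives
\begin{equation}\label{recip}
\sum_{j=0}^N\Big(\big(r(z_j),\delta\tilde\lambda_j\big)-\big(\tilde r(z_j),\delta\lambda_j\big)\Big)=\Res_\infty\Theta .
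\end{equation}

We shall also use the following observation:
\begin{equation}\label{inject}
\text{if }\ \sum_{j\ge2}\big(r(z_j),\delta\tilde\lambda_j\big)=0\ \text{ for all }\delta\tilde p\in T\cP',\ \text{ then }\delta y=0.
\end{equation}
Indeed, in that case $r(z_2)=\dots=r(z_N)$. For suitable constants $c_i$, the polynomial $\delta y_i-c_iy_i$ then has $N-1>d_i$ zeros.

\medskip\noindent
\emph{Step 3. The variety $\cX$ is smooth.}

Take two tangent vectors to $\cX$. Then $\psi$ and $\tilde\psi$ are $O(z^{-2})$, so Lemma~\ref{riccati} gives
\[
\Res_\infty\Theta=\omega(a,\tilde a)=\omega(a^+,\tilde a^+).
\]
By Lemma~\ref{reduce}(c) we have $\Op_\fk(u^++\eps a^+)=\cK(\varphi+\eps\,\delta\varphi)$. This oper is split, by Proposition~\ref{infinity}(b) and Lemma~\ref{closed}. So the derived parts contribute nothing to $\omega(a^+,\tilde a^+)$, by Lemma~\ref{residue}. The central part of $a^+$ is $O(t)$, because the leading term is fixed. It has no residue, so it is $O(t^2)$, and the central parts contribute nothing either. Hence
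\begin{equation}\label{symm}
\sum_{j\ge2}\big(r(z_j),\delta\tilde\lambda_j\big)=\sum_{j\ge2}\big(\tilde r(z_j),\delta\lambda_j\big)\qquad\text{on }T_x\cX .
\end{equation}
Let $T_0$ be the kernel of $T_x\cX\to T\cP'$. By \eqref{inject} and \eqref{symm}, $T_0$ embeds in the annihilator of the image of this map. Therefore $\dim T_x\cX\le\dim\cP'$, and $\cX$ is smooth at $x$.

\medskip\noindent
\emph{Step 4. At a general point of $\cX$ we have $\deg y_i=d_i$ for all $i$.}

Near a general point, the map $\cX\to\cP'$ is \'etale and the degrees of the $y_i$ are constant. Put $\gamma'=\lambda+w_\fm\cdot0-\sum_i(\deg y_i)\alpha_i$, so that $u=-\mu-\gamma'/z+O(z^{-2})$. By Lemma~\ref{riccati} and Proposition~\ref{infinity}(b), $\gamma'+\rho_\fk$ lies in $W_\fk(\tau+\rho_\fk)$. The antidominant element of this orbit is $\gamma+\rho_\fk$. If $\gamma'\ne\gamma$, there is consequently a $k\in I_\fk$ for which $m=\langle\sigma(\gamma'+\rho_\fk),\alpha_k^\vee\rangle$ satisfies $1\le m\le m_0$.

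The adjoint module of $\partial+f_k+u^+$ is trivial, being a subquotient of that of $\cK(\varphi)$. So it has a flat section with $e_k$-component
\[
\xi=\exp\Big(-\int\langle u^+,\alpha_k^\vee\rangle\,dz\Big)=z^{m-1}\big(1+c_1z^{-1}+c_2z^{-2}+\cdots\big).
\]
The $\fh^*$-component of this section is a primitive of $\xi\alpha_k$. Hence the function $c_m$ vanishes identically near our point.

Since $N-1>d_i+m$, we can choose $\delta\lambda_2,\dots,\delta\lambda_N$ so that, for every $i$, the sums
\[
\sum_{j\ge2}(\alpha_i,\delta\lambda_j)\,\frac{z_j^{\,l}}{y_i(z_j)}
\]
vanish for $0\le l<\deg y_i+m$ and take a prescribed value for $l=\deg y_i+m$. Then $\sum_j\delta\lambda_j=0$, and we can arrange that $\psi=\sigma^{-1}(\alpha_k)z^{-m-1}+O(z^{-m-2})$. Lift this vector of $T\cP'$ to a tangent vector to $\cX$. The right-hand side of \eqref{symm} vanishes for every second vector, because $\deg\delta\tilde y_i\le\deg y_i$. So $\delta y=0$ by \eqref{inject}, and $a=\psi$. Lemma~\ref{riccati}(b) now gives $\delta c_m=2/m\ne0$. This is a contradiction, and hence $\gamma'=\gamma$.

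\medskip\noindent
\emph{Step 5. Conclusion.}

Let $x=(p,\varphi)$ be a general point of $\cX$. By Step 4, $r$ is regular at infinity for every tangent vector to $\Sigma$ at $x$. If the first vector in \eqref{recip} has $\delta p=0$, that identity reads
\[
\sum_{j=0}^N\big(r(z_j),\delta\tilde\lambda_j\big)-\Res_\infty(r,\tilde\psi)\,dz=0 .
\]
The left-hand side is a linear form in $\delta\tilde p\in T\cP$, and its restriction to $T\cP'$ is the form in \eqref{inject}. The dimension count of Step 3 therefore shows that both $\Sigma$ and the scheme $\Sigma\times_\cP\cP'$ are smooth at $x$.

By (C2) and Proposition~\ref{poly}(a), $\cW$ is free of rank one over $\Sigma$ near $x$. The scheme $\Sigma\times_\cP\cP'$ coincides with $\cX$ near $x$, so it is \'etale over $\cP'$. Hence $\varphi$ has multiplicity one in $\cW_p=X_p[\gamma]$. By Proposition~\ref{family}(b) it has multiplicity one in $\cE_p$.

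So the spectrum of $\cE$ is generically reduced near $x_0$, and $\cE$ has generic rank one on it. By (C1) this spectrum is reduced there, and so it equals the smooth variety $\cX$. By (C2), $\cE$ is free of rank one at $x_0$. The generalized eigenspace of $\varphi_0$ in $\cE_{p_0}$ is therefore cyclic, and so is its quotient in $H_\tau(\lambda)$.
\end{proof}

\subsection{Labels for the discrete series}

For a discrete series representation we have $\fq=\fb$, and the labels can be described by polynomials. Write $\lambda-\gamma=\sum_id_i\alpha_i$, and assume that the $d_i$ are non-negative integers, as they must be if $V_\tau$ occurs. Let $\beta_1,\beta_2,\dots$ be a list in which each $\alpha_i$ appears $d_i$ times.

\begin{prop}
Let $\Pi$ be the discrete series representation with Harish-Chandra module $\Gamma^dM(\lambda)$. Every eigenvalue on $\Hom_K(V_\tau,\Pi)$ equals $\Op\big(-\mu-\lambda/z+\sum_i\alpha_iy_i'/y_i\big)$ for unique polynomials $y_i$ with $y_i(0)=1$. They are real, and $\deg y_i\le d_i$. Every solution of the Bethe equations
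\[
(\mu,\beta_k)+\frac{(\lambda,\beta_k)}{t_k}=\sum_{l\ne k}\frac{(\beta_k,\beta_l)}{t_k-t_l}
\]
in distinct non-zero complex numbers gives such a label, namely $y_i=\prod_{\beta_k=\alpha_i}(1-z/t_k)$. In particular these polynomials are real.
\end{prop}

\begin{proof}
The standard complex computing $H_\tau(\lambda)$ is a sum of weight spaces $M(\lambda)[\nu]$ with $\nu\ge\gamma$. The weight $\gamma$ occurs just once, in degree $d$. The existence of the $y_i$ follows from Proposition~\ref{poly} with $N=0$. Uniqueness and reality follow from Lemma~\ref{reduce}(a) and (G4).

By \cite[Section 6]{FFT}, a solution of the equations gives a Bethe vector in $M(\lambda)[\gamma]$ with the stated eigenvalue. This vector is non-zero, since its image in $U(\fn^-/[\fn^-,\fn^-])$ is a monomial divided by $\pm\prod_kt_k$. By the uniqueness of the $y_i$, the eigenvalue does not occur in any weight $\nu>\gamma$. So it survives in the cohomology.
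\end{proof}

\section{Example: The branching $\mathfrak{sp}(2n)\supset\mathfrak{gl}(n)$}
\label{sec5}

In this section we write out the operators for $Sp(2n,\mathbb R)$, using the notation of \cite{BV}. Let $B_i^\pm$ be the paraboson operators generating $\mathfrak{osp}(1|2n)$, with $(B_i^\pm)^*=B_i^\mp$. The even part $\fg=\mathfrak{sp}(2n)$ is spanned by
\[
E_{ij}=\tfrac12\{B_i^+,B_j^-\},\qquad P_{ij}=\tfrac12\{B_i^+,B_j^+\},\qquad Q_{ij}=\tfrac12\{B_i^-,B_j^-\},
\]
and the $E_{ij}$ span $\fk=\mathfrak{gl}(n)$. Define
\begin{equation}\label{det}
\mathcal D(s,t)=\operatorname{Sym}\det\begin{pmatrix}s+E&P\\-Q&t-E^{T}\end{pmatrix}.
\end{equation}
Here the determinant is computed in $S(\fg)[s,t]$, and $\operatorname{Sym}:S(\fg)\to U(\fg)$ is the symmetrization map. Molev and Yakimova \cite{MY} proved that, for $\mathfrak{sp}(2n)$ and any $\mu$, the algebra $\cA_\mu$ is generated by the symmetrized $\mu$-shifts of the coefficients of the characteristic polynomial. For our $\mu$ this says that $\cA_\mu$ is generated by the coefficients of $\mathcal D(s,t)$. Theorem~\ref{main} thus takes the following form.

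\begin{coro}
Let $\Pi$ be a representation of $Sp(2n,\mathbb R)$, or of a finite covering group, as in Theorem~\ref{main}. The coefficients of \eqref{det}, together with the Casimir elements of $\mathfrak{gl}(n)\supset\cdots\supset\mathfrak{gl}(1)$, form a complete set of commuting operators on $\Pi$.
\end{coro}

For $n=2$ a single operator suffices. The $\fk$-invariants of degree at most two and the central element $\mathcal D(0,0)$ act by scalars on a multiplicity space. Modulo products of invariants of lower degree, the cubic $\fk$-invariants are spanned by the self-adjoint element
\[
\sum_{i,j,k}P_{ij}E_{kj}Q_{ki}.
\]
This element therefore has distinct eigenvalues on every $U(2)$-multiplicity space of every discrete series representation of $Sp(4,\mathbb R)$.

Finally we return to the superalgebra.

\begin{coro}
Let $L$ be a simple unitary lowest weight $\mathfrak{osp}(1|2n)$-module whose lowest $\mathfrak{gl}(n)$-type has highest weight $\nu=(\nu_1,\dots,\nu_n)$, with $\nu_n>n$. Then the same operators form a complete commuting set on $L$.
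\end{coro}

\begin{proof}
By unitarity, $L$ is a direct sum of simple lowest weight $\fg$-modules. Their lowest $\mathfrak{gl}(n)$-types form the module $L/\sum_{i,j}P_{ij}L$, which is a quotient of $\Lambda(\C^n)\otimes V_\nu$. By Pieri's rule, their highest weights $\lambda$ are distinct and satisfy $\lambda_n>n$.

Let $\fq$ be spanned by the $E_{ij}$ and the $Q_{ij}$. Then $\lambda+\rho=(\lambda_1-1,\dots,\lambda_n-n)$ is strictly decreasing and positive. So \eqref{good} holds, the summands are the simple modules $M_\fq(\lambda)$, and their infinitesimal characters are distinct. The centre of $U(\fg)$ separates the summands. Within each of them, Theorem~\ref{cyclic} with $S=0$ and (G4) give a simple spectrum on the multiplicity spaces.
\end{proof}

For $\nu=(\frac p2,\dots,\frac p2)$ all multiplicities are at most one, and the resulting basis is the Gel'fand--Zetlin basis of the Fock space $L(p)$ studied in \cite{LSV,BV}.

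\appendix
\section{Appendix}

In this appendix we prove Proposition~\ref{family}. All $\fg$-modules considered have finite-dimensional weight spaces and weights bounded from above, and $Y^\vee$ denotes the contragredient dual. Put $M=M_\fq(\lambda)$ and $e=|\Delta_\fm^+|$, so that $d=S+e$. We write
\[
H^i(Y)=H^i(\fk,\fh;M\otimes Y\otimes V_\tau^*).
\]

\begin{lemm}\label{vanish}
Assume \eqref{good}. Then $H^i(Y)=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $i<d$ and $Y$ is free over $U(\fn_\fk^-)$;
\item[(b)] $i>d+e$;
\item[(c)] $i>d$ and $Y^\vee$ is free over $U(\fn_\fm^-)$.
\end{itemize}
\end{lemm}

\begin{proof}
For the Borel subalgebras $\fb_\fk^\pm=\fh+\fn_\fk^\pm$ there are Hochschild--Serre spectral sequences
\begin{equation}\label{HS}
E_1^{a,b}=H^b\big(\fn_\fk^\pm,\Lambda^a(\fk/\fb_\fk^\pm)^*\otimes M\otimes Y\otimes V_\tau^*\big)^{\fh}\ \Rightarrow\ H^{a+b}(Y),\qquad0\le a\le d .
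\end{equation}
The tensor product of a free module with any module is free, and a free $\fn_\fk^-$-module has cohomology only in degree $d$. This gives (a).

By \eqref{good} the module $M$ is simple \cite[Theorem 9.12]{Hu}. Hence $(M\otimes Y)^\vee=M\otimes Y^\vee$, and this module is induced from $\fq$. As a $\fk$-module it has a filtration with quotients $U(\fk)\otimes_{U(\fq\cap\fk)}(F\otimes Y^\vee)$, where $F$ is finite-dimensional. The $\fn_\fk^-$-homology of such a quotient is $H_b(\fn_\fm^-,F\otimes Y^\vee)$. It vanishes for $b>e$, and in case (c) for $b>0$. By duality the same vanishing holds for the weight spaces of $H^b(\fn_\fk^+,M\otimes Y)$. Now \eqref{HS} gives (b) and (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{family}]
Take the dual BGG resolution of the trivial $\fm$-module and induce it to $\fg$ from the parabolic subalgebra $\fm+\fb$. This gives an exact sequence
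\[
0\to Y_0\to I^0\to I^1\to\cdots\to I^e\to0 .
\]
The module $Y_0$ has the trivial module $\C$ as a quotient. We have $I^e=M(w_\fm\cdot0)$, because the Verma module of $\fm$ with highest weight $w_\fm\cdot0$ is simple. As an $\fm$-module, each $I^k$ is a sum of tensor products of finite-dimensional modules with dual Verma modules. So $(I^k)^\vee$ is free over $U(\fn_\fm^-)$.

By parts (a) and (c) of the lemma, $H^i(\fk,\fh;X_p\otimes V_\tau^*)=0$ for $i\ne d$ and $p\in\cP'$. This cohomology is computed by a bounded complex of finite free $\C[\cP']$-modules, on which $\cA_\mu(\underline z)$ acts. Its $d$-th cohomology $\cE$ is therefore locally free, with fibres $\cE_p$.

Consider the maps
\[
\cE_{p_0}=H^d\big(I^e\otimes M(0)^{\otimes(N-1)}\big)\to H^d(I^e)\to H^{d+e}(Y_0)\to H^{d+e}(\C).
\]
The first and the third are induced by the maps onto the trivial module. The second is the composite of the connecting homomorphisms of the resolution. The first two are surjective by part (c) of the lemma, and the third by part (b). All three come from exact sequences of $\fg^{\oplus(N+1)}$-modules, so they commute with $\cA_\mu(\underline z)$. On $M\otimes\C\otimes\cdots\otimes\C$ the function $\bS(z)$ acts as it does for $N=0$, by \eqref{eval}.

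Since $M$ is a sum of finite-dimensional $\fm$-modules, there is a spectral sequence
\[
H^a(\fk,\fm;M\otimes V_\tau^*)\otimes H^b(\fm,\fh;\C)\ \Rightarrow\ H^{a+b}(\C).
\]
The last non-zero space $H^b(\fm,\fh;\C)$ is one-dimensional and has $b=2e$. The corner term with $b=2e$ and $a$ maximal survives, so part (b) of the lemma shows that only $a\le S$ occurs. Hence $H^{d+e}(\C)\cong H_\tau(\lambda)$ as $U(\fg)^\fk$-modules. This proves part (a) of the proposition.

For part (b), the spectral sequence \eqref{HS} for $\fb_\fk^-$ embeds $\cE_p$ in $E_1^{0,d}$. This is the space of weight $-2\rho_\fk$ in the $\fn_\fk^-$-coinvariants of $X_p\otimes V_\tau^*$. It has a filtration, stable under $\cA_\mu(\underline z)$, with quotients $(X_p/\fn_\fk^-X_p)[\nu-2\rho_\fk]$, where $\nu$ runs through the weights of $V_\tau$ with their multiplicities. The Casimir element of $\fk$, acting through $X_p$, has the value $(\nu-\rho_\fk,\nu-\rho_\fk)-(\rho_\fk,\rho_\fk)$ on such a quotient. On $\cE_p$ it has the value $(\tau+\rho_\fk,\tau+\rho_\fk)-(\rho_\fk,\rho_\fk)$. These agree only for the lowest weight $\nu=w_\fk\tau$, which has multiplicity one and gives $\nu-2\rho_\fk=\gamma$.
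\end{proof}

\end{document}
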